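\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\wD}{\widetilde D}

\begin{document}

\title[Space curves with seminatural cohomology]
{Space curves with seminatural cohomology and genus up to $d^{3/2}/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every large $d$ and every $g$ with $0\le g\le d^{3/2}/2$, there is a smooth connected curve in $\PP^3$ of degree $d$ and genus $g$ with seminatural cohomology. The postulation, the Rao function and the speciality of such a curve are all given by the Riemann--Roch formula. We apply the result to the Range A of Halphen's problem and to scrollar invariants.
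\end{abstract}

\maketitle

\section*{Introduction}

Let $C\subset\PP^3$ be a smooth connected curve of degree $d$ and genus $g$ over an algebraically closed field of characteristic $0$. Three numerical functions are attached to its ideal sheaf: the postulation $h^0(\II_C(t))$, the Rao function $h^1(\II_C(t))$ and the speciality $h^2(\II_C(t))=h^1(\OO_C(t))$. Their alternating sum depends only on $d$, $g$ and $t$. Hence they are as small as possible when, for each $t$, at most one of them is different from zero, and in this case $C$ is said to have {\it seminatural cohomology} (see Definition \ref{semi}). This is stronger than having {\it maximal rank}, which concerns only the first two functions. The problem is to find the pairs $(d,g)$ for which such a curve exists. Apart from arithmetically Cohen--Macaulay curves, a necessary condition is $g<\frac{\sqrt8}{3}d^{3/2}$ (see Remark \ref{bound}).

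Our main result is that curves with seminatural cohomology exist in every genus from $0$ up to this order of magnitude. More precisely, for each
$$K<K_0=\frac{20}{21}\sqrt{\frac27}=0.509\ldots$$
they exist for all large $d$ and all $g$ with $0\le g\le Kd^{3/2}$, and they can be taken with $H^1(N_C)=0$ (see Theorem \ref{main}).

The history of the question starts with maximal rank. A. Hirschowitz proved in \cite{Hi81} that general rational curves have this property, by specializing part of the curve into a quadric surface; this is the method of Horace. E. Ballico and Ph. Ellia extended his theorem in \cite{BE85} and \cite{BE87} to curves with general moduli, that is, to $g\le\frac43(d-3)$, and E. Larson treated all projective spaces in \cite{LaMRC}. For these curves the speciality is known from Brill--Noether theory, and the cohomology is seminatural.

For larger genus, R. Hartshorne and A. Hirschowitz \cite{HH88} obtained curves from the reflexive sheaves with good cohomology of \cite{Hi88}. Other curves of high genus with good cohomological properties were constructed by G. Fl{\o}ystad \cite{Fl1}, \cite{Fl2}, by Ch. Walter \cite{Wa}, and by E. Ballico, G. Bolondi, Ph. Ellia and R. M. Mir\'o-Roig \cite{BBEM}. As far as we know, these constructions do not give seminatural cohomology for all the genera of an interval $0\le g\le\phi(d)$ with $\phi(d)/d$ unbounded.

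The closest result is due to E. Ballico, Ph. Ellia and C. Fontanari \cite{BEF}. Settling a conjecture of 1985, they prove that curves of maximal rank exist for all $g\le Kd^{3/2}$, where $K$ is about $0.02$ for large $d$. Their construction, like the one of \cite{BE21}, starts from two disjoint arithmetically Cohen--Macaulay curves. For such a union the Rao function and the speciality are both nonzero on a long interval of degrees, so semicontinuity does not give seminatural cohomology. Theorem \ref{main} proves the seminatural form of their theorem, with a larger constant. It does not cover the genera between $K_0d^{3/2}$ and $\frac{\sqrt8}{3}d^{3/2}$, and we do not make the lower bound on $d$ explicit.

The proof is an induction in which a curve $D$ lying on a quadric $Q$ is attached to a curve $C'$ along a subset of $C'\cap Q$. The function $\chi(\II_C(t))$ changes sign twice for $t\ge0$, and the two entries of the bidegree of $D$ are chosen according to these two places. At the second change of sign we use the method of Horace, with embedded points as in \cite{HH82} and \cite{Hi81}. At the first one we use the uniform position of $C'\cap Q$. The generality of quadric sections is controlled through $N_C(-2)$, following \cite{EH}, \cite{Pe} and \cite{La}. In Section \ref{appl} we deduce that in an initial part of the Range A the maximal genus is attained by curves with seminatural cohomology (see Corollary \ref{rangeA}), and we compute the scrollar invariants of the projections of our curves from a line (see Corollary \ref{scroll}).

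\section{Preliminaries and Notation}\label{prelim}

Unless otherwise stated, a {\it curve} is a smooth connected curve in $\PP^3$.

\begin{defn}\label{semi}
A curve $C$ has {\it maximal rank} if $h^0(\II_C(t))\cdot h^1(\II_C(t))=0$ for every $t$. It has {\it seminatural cohomology} if, for every $t$, at most one of the numbers $h^0(\II_C(t))$, $h^1(\II_C(t))$, $h^1(\OO_C(t))$ is nonzero.
\end{defn}

\begin{nota}\label{not}
Given $d$ and $g$, set
$$\chi(t)=\binom{t+3}{3}-td-1+g,\qquad\hbox{so that}\qquad
\chi(t)-\chi(t-1)=\binom{t+2}{2}-d .$$
We write $\chi'$ for the function attached to a second pair $(d',g')$. For a curve $C$ of degree $d$ and genus $g$, and for $t\ge-1$, set
$$M_C(t)=h^0(\OO_C(t))-\binom{t+3}{3},\qquad S_C(t)=h^1(\OO_C(t)),$$
$$h(C)=h^0(N_C(-2)).$$
Then $S_C(t)-M_C(t)=\chi(t)$ and $M_C(-1)=M_C(0)=0$, and $S_C$ is non-increasing. Moreover $M_C(t)=h^1(\II_C(t))$ whenever $h^0(\II_C(t))=0$.

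We fix a smooth quadric $Q\simeq\PP^1\times\PP^1$ in $\PP^3$.
\end{nota}

\begin{rem}\label{bound}
If $C$ has seminatural cohomology and is not arithmetically Cohen--Macaulay, then $\chi(t)<0$ for some $t\ge1$. It follows that $g<td-t^3/6\le\frac{\sqrt8}{3}d^{3/2}$.
\end{rem}

The method of Horace rests on the following standard facts (see \cite{Hi81}). The second one holds because a general point of $Q$ imposes a new condition on any linear system which does not have $Q$ as a fixed component.

\begin{lem}\label{horace}
{\rm (i)} Let $X\subset\PP^3$ be a closed subscheme and let $\mathrm{Res}_QX$ be defined by $\II_X:\II_Q$. There is an exact sequence
$$0\to\II_{\mathrm{Res}_QX}(t-2)\to\II_X(t)\to\II_{X\cap Q,Q}(t)\to0 .$$

{\rm (ii)} If $C\not\subset Q$ is a curve and $\Delta$ consists of $\nu$ general points of $Q$, then
$$h^0(\II_{C\cup\Delta}(t))=\max\{h^0(\II_C(t))-\nu,\ h^0(\II_C(t-2))\}.$$
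\end{lem}

The next statement is the monodromy theorem of J. Harris, applied to the second Veronese image of the curve (see \cite[Chapter III, \S1]{ACGH}).

\begin{thm}[{\bf Uniform position}]\label{UP}
Let $C$ be a curve. The pairs formed by a smooth quadric transverse to $C$ and an ordering of its points of intersection with $C$ form an irreducible variety.
\end{thm}

Our induction ends at the Brill--Noether curves. If $0\le g\le\frac43(d-3)$, a general $g^3_d$ embeds a general curve of genus $g$ in $\PP^3$, with $h^0(\OO_C(1))=\max\{4,d+1-g\}$, and $h^1(\OO_C(2))=0$ by the Gieseker--Petri theorem (see \cite{ACGH}). This curve has maximal rank by \cite{BE85} and \cite{BE87}. By \cite[Theorem 1.4]{La} it satisfies $H^1(N_C(-2))=0$, except for six pairs $(d,g)$, all with $d\le8$. Since $\chi(N_C(-2))=0$, these results give the following.

\begin{thm}\label{BN}
If $d\ge9$ and $0\le g\le\frac43(d-3)$, there is a curve $C$ of degree $d$ and genus $g$ with seminatural cohomology, $H^1(N_C)=0$ and $h(C)=0$.
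\end{thm}

\section{Technical lemmata}\label{tech}

Here we prepare the inductive step. The first two lemmata describe the two curves to be glued, and the last two describe a smoothing of their union.

\begin{lem}\label{section}
Let $C_0$ be a curve of degree $d'$ with $H^1(N_{C_0})=0$ and $h=h(C_0)\le2d'$. Let $C'$ be a general deformation of $C_0$, and let $Z=C'\cap Q$. Then:

{\rm (i)} every subset of at most $2d'-h$ points of $Z$ is a general set of points of $Q$;

{\rm (ii)} for a given $t$ and every subset $\Sigma\subset Z$ with $s$ points,
$$h^0(\OO_{C'}(t)(-\Sigma))=\max\{h^0(\OO_{C'}(t))-s,\ h^0(\OO_{C'}(t-2))\}.$$
\end{lem}

\begin{proof}
The Hilbert scheme is smooth at $C_0$. By Theorem \ref{UP}, the triples formed by a curve of its component, a smooth transverse quadric and an ordering of their intersection form an irreducible variety. All smooth quadrics are projectively equivalent. Hence a projectively invariant open condition which holds for one triple holds for $(C',Q)$ with every ordering of $Z$.

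Let $N=N_{C'}$. We have $N^\vee\otimes\omega_{C'}\simeq N(-4)$, so $H^0(N(-4))=H^1(N)^\vee=0$. Thus no nonzero section of $N(-2)$ vanishes on $Z$. Since $h^0(N(-2))\le h$, there is a set $\Gamma'\subset Z$ of $h$ points with $H^0(N(-2)(-\Gamma'))=0$. By duality $H^1(N(-\Gamma))=0$ for $\Gamma=Z\setminus\Gamma'$, and so the same holds for every subset $\Gamma$ of $2d'-h$ points. Then the map $H^0(N)\to\bigoplus_{P\in\Gamma}T_PQ$ is onto. It is the differential of the map $C'\mapsto\Gamma$, and (i) follows.

For (ii), let $P_1,P_2,\dots$ be an ordering of $Z$. The numbers
$$c_j=h^0(\OO_{C'}(t)(-P_1-\dots-P_j))$$
do not depend on the ordering. If $c_j=c_{j+1}$, a section vanishing at $P_1,\dots,P_j$ therefore vanishes on all of $Z$, and $c_j=h^0(\OO_{C'}(t-2))$. So the sequence $c_j$ drops by one at each step until it reaches this value.
\end{proof}

\begin{nota}\label{xy}
For integers $p,q,\nu$ and for $1\le t\le p$ set
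$$m=p+q,\qquad\gamma=(p-1)(q-1)-\nu,\qquad b(t)=(p-1-t)(q-1-t),$$
$$x(t)=\max\{0,\nu-b(t)\},\qquad y(t)=\max\{0,b(t)-\nu\}.$$
If $p<q$ and $0\le\nu\le q-p$, then $x(t)=0$ for $t\le p-2$, $x(p-1)=\nu$, $x(p)=\nu+q-1-p$, and $y(p-1)=y(p)=0$.
\end{nota}

For smooth $D$, part (iii) of the next lemma is due to K. Hulek \cite{Hu}.

\begin{lem}\label{nodal}
Let $3\le p<q$ and $0\le\nu\le q-p$. Let $\Delta$ be a set of $\nu$ general points of $Q$, and let $D\subset Q$ be a general divisor of bidegree $(p,q)$ singular along $\Delta$. Then:

{\rm (i)} $D$ is integral and its only singularities are nodes at $\Delta$, so that its normalization $\wD$ has genus $\gamma$;

{\rm (ii)} $h^0(\OO_{\wD}(t))=(t+1)^2+x(t)$ and $h^1(\OO_{\wD}(t))=y(t)$ for $1\le t\le p$;

{\rm (iii)} the twisted normal sequence of $\wD\to Q\subset\PP^3$,
$$0\to\omega_{\wD}\to N_{\wD}(-2)\to\OO_{\wD}\to0,$$
does not split.
\end{lem}

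\begin{proof}
(i) Let $c=\lfloor q/2\rfloor$, so that $\nu\le2c$, and blow up $\Delta$. The strict transform $\Gamma$ of a general curve of bidegree $(1,c)$ through $\Delta$ is smooth and rational, with $\Gamma^2=2c-\nu\ge0$. As the surface is rational, $|\Gamma|$ has no base points. Then $L=2\Gamma+(p-2,q-2c)$ has no base points either, and $L^2=2pq-4\nu>0$. By Bertini's theorem a general member of $|L|$ is smooth and connected, and it meets each exceptional curve transversally in two points.

(ii) Consider the adjunction sequence
$$0\to\OO_Q(-2-t,-2-t)\to\II_\Delta(p-2-t,q-2-t)\to\omega_{\wD}(-t)\to0 .$$
The first term has $H^0=H^1=0$. Hence
$$h^1(\OO_{\wD}(t))=h^0(\II_\Delta(p-2-t,q-2-t)),$$
which equals $y(t)$ because $\Delta$ is general. The value of $h^0$ follows from Riemann--Roch.

(iii) Twist the normal sequence of $Q$ by $\OO(-2)$. Since $T_Q(-2)\simeq\Omega_Q$, we get a class $\xi\in H^1(\Omega_Q)$, and the class of our sequence is the pull-back of $\xi$ to $H^1(\omega_{\wD})$. The Euler sequence gives $H^0(T_{\PP^3}(-2)|_Q)=0$, so $\xi\ne0$. The pull-back of $\xi$ to a smooth plane section vanishes, because the normal sequence of a complete intersection splits. Thus $\xi$ is a nonzero multiple of the difference of the classes of the two rulings, and its pull-back to $\wD$ is a nonzero multiple of $p-q$.
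\end{proof}

\begin{lem}\label{glue}
Notation as in \ref{not} and \ref{xy}. Let $C'$ be a curve of degree $d'$ and genus $g'$ with $H^1(N_{C'})=0$. Let $p,q,\nu,s$ be integers such that

{\rm (1)} $3\le p<q$ and $0\le\nu\le q-p$;

{\rm (2)} $(p-3)(q-3)+2\le s\le pq+p+q-3\nu$;

{\rm (3)} $h(C')\le s<2d'-h(C')$.

\noindent
Then there is a curve $C$ of degree $d=d'+m$ and genus $g=g'+\gamma+s-1$ with $H^1(N_C)=0$ and with the following properties.

{\rm (i)} $h(C)\le h(C')+|s-\gamma|+1$, and $h(C)\le h(C')$ if $s=\gamma$.

{\rm (ii)} For each $t$ with $1\le t\le p$, at least one of the following holds:
\begin{itemize}
\item[(I)] $M_C(t)\le M_{C'}(t-2)+x(t)$;
\item[(II)] $M_C(t)\le M_{C'}(t)+x(t)+(t+1)^2-s$ and $S_C(t)\le S_{C'}(t)+y(t)$.
\end{itemize}
\end{lem}

\begin{proof}
By semicontinuity we may replace $C'$ with a general deformation. Write $C'\cap Q=\Sigma\sqcup T$ with $\sharp\Sigma=s$. By (3) and Lemma \ref{section}, the set $T$ is general in $Q$, and so is $\Sigma\cup\{P\}$ for each $P\in T$.

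Choose $\nu$ general points $\Delta\subset Q$. The divisors of bidegree $(p,q)$ singular along $\Delta$ form a linear system of dimension at least $pq+p+q-3\nu\ge s$. Let $D$ be a general member through $\Sigma$; it does not meet $T$. The pairs formed by an integral member and $s$ ordered points on it form an irreducible variety which dominates $Q^s$. Hence $D$ is as in Lemma \ref{nodal}, and $\Sigma$ is a general set of points of $\wD$.

Glue $C'$ and $\wD$ along $\Sigma$. We get a connected nodal curve $Y$ of arithmetic genus $g$ and an unramified map $f:Y\to\PP^3$ of degree $d$, which is an embedding except over $\Delta$.

\medskip
{\it The normal bundle.} We argue as in \cite{HH85} and \cite[Section 2]{La}. There are exact sequences
\begin{gather}
0\to\mathcal K\to N_f\to\OO_{\wD}(2)(\Sigma)\to0,\label{seq1}\\
0\to\omega_{\wD}(2)(-\Sigma)\to\mathcal K\to N_{C'}\to0.\label{seq2}
\end{gather}
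Away from $\Sigma$ they come from the normal sequence of $\wD\to Q\subset\PP^3$. At a point of $\Sigma$ take formal coordinates with
$$Q=\{z=0\},\qquad D=\{z=v=0\},\qquad C'=\{u=v=0\}.$$
The ideal of $Y$ is $(v,uz)$, so a section $\varphi$ of $N_f$ is a pair $(\varphi(v),\varphi(uz))$ of functions on $Y$. Its image in \eqref{seq1} is $\varphi(uz)|_D/u$, which has a pole exactly when $\varphi$ smooths the node. This image vanishes if and only if $\varphi(uz)\in z\OO_Y$. In that case $(\varphi(v),\varphi(uz)/z)|_{C'}$ is an arbitrary section of $N_{C'}$, and it is zero if and only if $\varphi(uz)=0$ and $\varphi(v)\in u\OO_Y$. This proves \eqref{seq1} and \eqref{seq2}.

The line bundle $\omega_{\wD}(2)$ is nonspecial and has $pq+m-\nu\ge s$ sections. Since $\Sigma$ is general, \eqref{seq2} gives $H^1(\mathcal K)=0$. Moreover
$$h^0(\omega_{\wD}(-2))=y(2)\le(p-3)(q-3)\le s-2 .$$
By duality, $H^1(\OO_{\wD}(2)(\Sigma-F))=0$ when $F$ is a point of $\Sigma$, and also when $F$ is the pair of points over a node of $D$. Hence $H^1(N_f)=0$. It also follows that the image in \eqref{seq1} of a general $\varphi\in H^0(N_f)$ has a pole at each point of $\Sigma$, and takes different values at the two points over each node of $D$.

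\medskip
{\it The smoothing.} Since $H^1(N_f)=0$, there is a deformation of $f$ over a smooth one-dimensional base $B$ with tangent vector $\varphi$. The source of its general member is smooth. Near a point of $\Delta$, the image of the family in $\PP^3\times B$ consists of two smooth surfaces, which meet transversally at that point by the choice of $\varphi$. So the general member is an embedding. Let $C$ be its image; then $H^1(N_C)=0$.

We record the flat limit $X$ of $C$ for later use. Away from $\Delta$ it is $C'\cup D$. At a point of $\Delta$ the ideal of the two surfaces is the product of their ideals. Hence $X$ has ideal $(z,u)(z,v)$, in coordinates with $Q=\{z=0\}$ and $D=\{z=uv=0\}$. Therefore
\begin{equation}\label{limit}
\mathrm{Res}_QX=C'\cup\Delta,\qquad X\cap Q=D\cup T .
\end{equation}

\medskip
{\it Proof of} (i). Twist \eqref{seq1} and \eqref{seq2} by $\OO(-2)$. We have
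$$h^0(\omega_{\wD}(-\Sigma))=\max\{0,\gamma-s\},\qquad
h^0(\OO_{\wD}(\Sigma))=1+\max\{0,s-\gamma\},$$
and the first inequality follows by semicontinuity. If $s=\gamma$, a section of $N_f(-2)$ maps to a constant in $\OO_{\wD}(\Sigma)$. As this has no poles, the section restricts to a section of $N_{\wD}(-2)$, and the constant is zero by Lemma \ref{nodal}(iii). Thus $h^0(N_f(-2))=h^0(\mathcal K(-2))\le h(C')$.

\medskip
{\it Proof of} (ii). We have
$$h^0(\OO_C(t))\le h^0(\OO_Y(t))\le h^0(\OO_{\wD}(t))+h^0(\OO_{C'}(t)(-\Sigma)).$$
By Lemma \ref{section}(ii), the last term is either $h^0(\OO_{C'}(t-2))$ or $h^0(\OO_{C'}(t))-s$. Together with Lemma \ref{nodal}(ii), the first value gives (I) and the second gives the first inequality of (II). The two inequalities of (II) are equivalent, because $\chi(\OO_C(t))=\chi(\OO_{\wD}(t))+\chi(\OO_{C'}(t))-s$.
\end{proof}

\begin{lem}\label{maxrank}
In Lemma \ref{glue} assume moreover that $C'$ has maximal rank. Let $k\ge q$ be an integer with $S_{C'}(k-2)=0$, and set
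$$\rho=(k+1-p)(k+1-q)-(2d'-s),\qquad\alpha=2k+1-m-\rho .$$
If

{\rm (4)} $d'+\nu\le\binom{k-1}{2}$;

{\rm (5)} $0\le\alpha\le-\chi(k-1)$ and $\rho+2k+3-m\ge0$;

{\rm (6)} either $0\le\rho\le\chi(k)$ or $\rho=\chi(k)$;

\noindent
then $C$ can be taken of maximal rank.
\end{lem}

\begin{proof}
Let $W=C'\cup\Delta$. By \eqref{limit} and Lemma \ref{horace}(i) we have
$$0\to\II_W(t-2)\to\II_X(t)\to\II_T(t-p,t-q)\to0 .$$
The Euler characteristic of the last term is $-\alpha$, $\rho$, $\rho+2k+3-m$ for $t=k-1$, $k$, $k+1$ respectively. Since $T$ is general, for $t\ge k-1$ this sheaf has $h^0=0$ or $h^1=0$, according to the sign of its Euler characteristic. We also get the numerical identities
\begin{equation}\label{chis}
\chi'(k-3)=\chi(k-1)+\alpha+\nu,\qquad\chi'(k-2)=\chi(k)-\rho+\nu .
\end{equation}

By (5) we have $\chi'(k-3)\le\nu$, and then $\chi'(k-4)\le0$ by (4). Hence $h^0(\II_{C'}(k-3))\le\nu$ and $h^0(\II_{C'}(k-4))=0$. Lemma \ref{horace}(ii) gives $h^0(\II_W(k-3))=0$, and so $h^0(\II_X(k-1))=0$.

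By (6) we have $\chi'(k-2)\ge\nu$. Hence $h^0(\II_{C'}(k-2))=\chi'(k-2)$, and $h^1(\II_{C'}(t))=0$ for $t\ge k-2$. By Lemma \ref{horace}(ii), $\Delta$ imposes independent conditions on $H^0(\II_{C'}(t))$ for $t=k-2$, and therefore for all $t\ge k-2$. Thus
$$h^0(\II_W(k-2))=\chi(k)-\rho,\qquad h^1(\II_W(t))=0\ \hbox{ for }t\ge k-2 .$$
It follows that $h^1(\II_X(t))=0$ for $t\ge k+1$. In degree $k$ we get $h^1(\II_X(k))=0$ if $\rho\ge0$, and $h^0(\II_X(k))=0$ if $\rho=\chi(k)<0$. We conclude by semicontinuity.
\end{proof}

\section{Curves with seminatural cohomology}\label{results}

Theorem \ref{BN} provides curves with seminatural cohomology whose genus is at most linear in the degree. The lemmata of Section \ref{tech} allow us to go from these curves to genera of order $d^{3/2}$.

\begin{thm}\label{main}
For every real number $K<K_0=\frac{20}{21}\sqrt{2/7}$ there is an integer $d_0$ with the following property. For all integers $d\ge d_0$ and $0\le g\le Kd^{3/2}$ there is a smooth connected curve $C\subset\PP^3$ of degree $d$ and genus $g$ with seminatural cohomology and $H^1(N_C)=0$.
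\end{thm}

We use the nodes of $D$ to keep $h(C)$ small, but they cause the error term $x(p-1)=\nu$ in Lemma \ref{glue}(ii). So we first prove by induction a statement which allows a small error. Then we remove the error by one more step, in which $D$ is smooth.

\begin{nota}\label{adm}
Fix $K_1$ with $\max\{K,1/2\}<K_1<K_0$. For integers $d\ge1$ and $g\ge0$ set
$$\beta=\frac{g-\frac43(d-3)}{d},\qquad
k=\min\{t\in\mathbb Z:\ t\ge\sqrt{2d},\ \chi(t)\ge-t\},\qquad R=\chi(k).$$
We denote by $\beta',k',R'$ the numbers attached to $(d',g')$. The pair $(d,g)$ is {\it admissible} if $\beta\le K_1\sqrt d$. From now on $d$ is large, and the symbols $O$ and $o$ refer to $d\to\infty$, uniformly over admissible pairs.

We have $6\chi(w-2)=w^3-(6d+1)w+6(g-1+2d)$. For an admissible pair this polynomial has two positive roots $\sigma\kappa<\kappa$, where
$$\kappa^2(1+\sigma+\sigma^2)=6d+1,\qquad
\frac{\sqrt6\,(\sigma+\sigma^2)}{(1+\sigma+\sigma^2)^{3/2}}=\frac{g-1+2d}{(d+1/6)^{3/2}} .$$
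The function of $\sigma$ in the second equation is increasing on $[0,1]$, and its value at $1/4$ is $K_0$. Hence $\sigma\le\sigma_0$ for a constant $\sigma_0<1/4$. Since $\chi$ is increasing for $t\ge\sqrt{2d}$, we get $k=\kappa+O(1)$ and
\begin{equation}\label{dk}
d=\frac{1+\sigma+\sigma^2}{6}k^2+O(k),\qquad
\chi(k-1)\le\min\Big\{-k,\ R-\frac{k^2}{4}\Big\}.
\end{equation}
\end{nota}

\begin{defn}\label{A}
We say that $\mathbf A(d,g)$ holds if there is a curve $C$ of degree $d$ and genus $g$, of maximal rank, with $H^1(N_C)=0$, such that for all $t\ge0$:

(A1) if $\chi(t)<-5k/8$, then $S_C(t)=0$;

(A2) if $M_C(t)>0$ and $S_C(t)>0$, then $M_C(t)+S_C(t)\le2k$;

(A3) $h(C)\le3k/5$, and $h(C)=0$ if $3k/8\le R\le3k$.
\end{defn}

\begin{rem}\label{Arem}
By Theorem \ref{BN}, $\mathbf A(d,g)$ holds if $d\ge9$ and $\beta\le0$. Since $S_C-M_C=\chi$, conditions (A1) and (A2) imply
$$\chi(t)>2k\ \Rightarrow\ M_C(t)\le0,\qquad\qquad
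S_C(t)>0\ \Rightarrow\ M_C(t)\le\frac{21}{16}k .$$
\end{rem}

\begin{nota}\label{red}
Let $(d,g)$ be admissible with $\beta>0$. We define two {\it reductions} $(d',g')$ of $(d,g)$. For the reduction {\it of the first kind}, let $e$ be the least $t\ge0$ with $\chi(t)<-5k/8$. For the reduction {\it of the second kind}, let $e$ be the least $t\ge0$ with $\chi(t)<k$. In both cases $e=\sigma k+O(1)$, and $e\ge2$ because $\chi(0)>\chi(1)>(d-3)/3$. Set $p=e+1$ and
$$E(q)=(k+1-p)(k+1-q)+(p+1)(q+1)-2d .$$
We choose integers $q,\nu,n,\rho$ with $n+\rho=E(q)$ as follows. The required $q$ exists because $E(q)-E(q+1)=k-2p$.

\smallskip
Case (a): either kind, $R>2k$. Take $\nu=n=0$, and take $q$ such that $0\le2k+1-p-q-E(q)<k-2p$.

Case (b): first kind, $3k/8\le R\le2k$. Take $q$ such that $0\le E(q)<k-2p$. Set $\rho=\min\{\lfloor3k/8\rfloor,\lfloor E(q)/2\rfloor\}$ and $\nu=n=E(q)-\rho$.

Case (c): first kind, $R<3k/8$. Take $\rho=R$ and $\nu=\lceil3k/8\rceil$, and take $q$ such that $-k/8\le n<7k/8$.

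Case (d): second kind, $R\le2k$. Take $\rho=\min\{R,0\}$ and $\nu=0$, and take $q$ such that $-k<n\le0$.

\smallskip
With $m$ and $\gamma$ as in \ref{xy}, set
$$s=(p-1)(q-1)-n,\qquad d'=d-m,\qquad g'=g-\gamma-s+1 .$$
The equality $n+\rho=E(q)$ says that $\rho$ is the number defined in Lemma \ref{maxrank}. In Cases (a) and (b) we have $s=\gamma$. In Case (b) we also have $\rho\le\nu\le5k/8-p$.
\end{nota}

\begin{lem}\label{est}
Notation as in \ref{red}, for large $d$ the following hold.

{\rm (i)} $q=\theta k+O(1)$, where $\theta=\frac23-\frac{\sigma^2}{3(1-2\sigma)}$. In particular
$$\tfrac58k\le q\le(\tfrac23+o(1))k,\qquad q-p\ge\tfrac38k+1,\qquad(\tfrac23-o(1))k\le m\le k .$$

{\rm (ii)} $s-p^2\ge(\frac43-o(1))k-n$.

{\rm (iii)} $\chi'(t)>2k$ for $0\le t\le e-2$, and also for $t=e-1$ if $\chi(e)>0$. In particular $g'>0$. Moreover $\chi(e+1)<-k$ and $\chi'(e+1)<-k$.

{\rm (iv)} $k'\le k-2$. For the reduction of the first kind, $R\le3k$ implies $3k'/8\le R'\le3k'$.

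{\rm (v)} If $C'$ is a curve as in $\mathbf A(d',g')$, then all the hypotheses of Lemmata \ref{glue} and \ref{maxrank} are satisfied.
\end{lem}

\begin{proof}
(i) In every case $E(q)=O(k)$. Hence $q(k-2p)=k^2-kp-2d+O(k)$, and the formula follows from \eqref{dk}. The inequalities follow because $\theta$ decreases from $2/3$ to $5/8$ on $[0,1/4]$, because $\sigma+\theta\ge2/3$ there, and because $\sigma\le\sigma_0<1/4$.

(ii) We have $s+n-p^2=(p-1)(q-p-2)-1$. If $p\ge5$, this is at least $\frac32k-5$. If $p=3$ or $p=4$, then $\sigma=o(1)$ and $q=(\frac23+o(1))k$.

(iii) For $1\le t\le e+1$, both $\chi(t-1)-\chi(t)$ and $\chi'(t-1)-\chi'(t)$ are at least
$$\Big(\frac{1+\sigma+\sigma^2}{6}-\frac{\sigma^2}{2}-o(1)\Big)k^2\ge\Big(\frac16-o(1)\Big)k^2 .$$
For $|t-e|\le2$ we have
$$\chi(t)-\chi'(t)=\gamma+s-1-tm=(\sigma(\theta-\sigma)+o(1))k^2,$$
and $0\le\sigma(\theta-\sigma)\le1/9$. Since $\chi(e-1)\ge-k$ and $\chi(e)<k$, the assertions follow. Note that $g'=\chi'(0)$.

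(iv) In Case (a), by (i), $k/4\le\rho\le(\frac43+o(1))k<R$. So condition (6) holds in Case (a), and it is clear in the other cases. By \eqref{chis} we get $\chi'(k-2)=R-\rho+\nu\ge0$, hence $k'\le k-2$.

Now consider the first kind, with $R\le3k$. In each of Cases (a), (b), (c) we have $\frac38k\le R-\rho+\nu\le\frac{11}{4}k$. Then
$$\chi'(k-3)=\chi'(k-2)-\binom k2+d'<-k .$$
So $k'=k-2$ and $R'=R-\rho+\nu$, which lies between $3k'/8$ and $3k'$.

(v) Condition (1) follows from (i). Condition (2) reads
$$3\nu+1-2m\le n\le2m-10 .$$
It holds because $n\le\frac78k$ and $3\nu-n\le\frac54k+3$ in all cases, while $2m\ge(\frac43-o(1))k$.

As for (3), we have $s\le(\frac16+o(1))k^2$ and $2d'\ge(\frac13-o(1))k^2$, which gives the second inequality. In Case (c), $h(C')=0$ by (iv) and (A3). In the other cases $n\le\frac58k$, so $s\ge\frac35k\ge h(C')$ by (ii).

By (iii) and (A1) we have $S_{C'}(e+1)=0$, hence $S_{C'}(k-2)=0$. Condition (4) follows from \eqref{dk}, and (6) was checked above. For (5), note that $\rho\ge-k$ and $m\le k$. In Case (a) we have $0\le\alpha<k\le-\chi(k-1)$. In the other cases $0\le\alpha\le3k+1$ and $-\chi(k-1)\ge k^2/4-2k$.
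\end{proof}

\begin{lem}\label{step}
Let $(d',g')$ be the reduction of the first kind of $(d,g)$, with $d$ large. Then $\mathbf A(d',g')$ implies $\mathbf A(d,g)$.
\end{lem}

\begin{proof}
Let $C'$ be as in $\mathbf A(d',g')$. By Lemma \ref{est}(v) we get a curve $C$ of degree $d$ and genus $g$, of maximal rank, with $H^1(N_C)=0$. We abbreviate $M_C,S_C,M_{C'},S_{C'}$ to $M,S,M',S'$. By Lemma \ref{est}(iii) and Remark \ref{Arem},
\begin{equation}\label{low}
M'(t-2)\le0\qquad\hbox{for }1\le t\le e .
\end{equation}

{\it Condition} (A1). It is enough to show that $S(e)=0$. We have
$$M(e)\ge-\chi(e)>\tfrac58k\ge\nu=x(e),$$
so (I) fails for $t=e$. Hence (II) holds, and $S(e)\le S'(e)$. In Cases (a), (b), (c) we have $\nu+n\le\frac54k+1$. By Lemma \ref{est}(ii) it follows that
$$\chi(e)-\chi'(e)=s-p^2-\nu\ge0 .$$
Thus $\chi'(e)<-5k'/8$, and $S'(e)=0$.

\smallskip
{\it Condition} (A2). Let $M(t)>0$ and $S(t)>0$. Then $1\le t\le e-1$ and $x(t)=0$. By \eqref{low}, (I) fails, so (II) holds. We have
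$$s-(t+1)^2-y(t)=t(m-4-2t)-1-(n-\nu)\ge0 .$$
Indeed $n-\nu\le k/2$, while $t(m-4-2t)$ equals $m-6$ for $t=1$ and is at least $2(q-p)\ge\frac34k$ for $2\le t\le e-1$. Therefore (II) gives
$$M'(t)>0,\qquad M(t)+S(t)\le M'(t)+S'(t).$$
If $S'(t)>0$, the last sum is at most $2k'<2k$.

If $S'(t)=0$, then $\chi'(t)<0$, so $t=e-1$ by Lemma \ref{est}(iii). Now $S(t)\le y(t)\le q$ and $\chi(t)\ge-5k/8$. Hence
$$M(t)+S(t)=2S(t)-\chi(t)\le\Big(\frac43+\frac58+o(1)\Big)k\le2k .$$

{\it Condition} (A3). In Cases (a) and (b) we have $h(C)\le h(C')$, and we conclude by Lemma \ref{est}(iv). In Case (c) we have $R<3k/8$ and $h(C')=0$, so $h(C)\le|\nu-n|+1\le k/2+2\le3k/5$.
\end{proof}

\begin{prop}\label{Aprop}
$\mathbf A(d,g)$ holds for all admissible pairs with $d$ large enough.
\end{prop}

\begin{proof}
We must show that repeated reductions of the first kind remain admissible, and that they reach $\beta\le0$ while the degree is still large. Set
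$$U=\frac{2\theta}{\sigma+\theta},\qquad V=\frac{1+\sigma}{1+\sigma+\sigma^2}\le1 .$$
A direct computation gives
\begin{equation}\label{UV}
U-\frac32V=\frac{(1-4\sigma)(1-\sigma)^2(2+\sigma)}{2(2-\sigma-7\sigma^2)(1+\sigma+\sigma^2)} .
\end{equation}
Let $\eta$ be the minimum of this function on $[0,\sigma_0]$, so that $0<\eta\le1/2$, and let $\delta=\eta/10$.

Let $(d,g)$ be admissible with $\beta>0$ and $d$ large, and let $(d',g')$ be its reduction of the first kind. We have $g-g'=2e(q-1)-\nu-n-1$ and $\nu+n\le\frac54k+1$. Moreover $\chi(e)<0$ gives $g<ed-e^3/6$. Setting $\lambda=(g-g')/m-4/3$, we obtain
$$\lambda\ge e\,(U-o(1))-\frac{15}{8}-\frac43,\qquad
\beta\le e\,(V+o(1))-\frac43 .$$
In particular
$$\lambda-\Big(\frac32+\delta\Big)\beta\ge e\Big(U-\frac32V-\delta-o(1)\Big)-\frac{29}{24}. \eqno(\dag)$$

$\bullet$ For $e\ge3/\eta$ the right-hand side of $(\dag)$ is positive.

$\bullet$ For $3\le e<3/\eta$ we have $\sigma=o(1)$, so it is at least $3\cdot\frac{9}{20}-\frac{29}{24}-o(1)>0$.

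$\bullet$ For $e=2$ we have $\sigma=o(1)$, $\beta\le\frac23+o(1)<1$ and $\lambda\ge\frac{19}{24}-o(1)\ge\frac{11}{10}\beta$.

Now $d'\beta'=d\beta-m\lambda$. If $\lambda\ge c\beta$ with $c\ge1$, Bernoulli's inequality gives $\beta'\le\beta\,(d'/d)^{c-1}$. Therefore
$$\beta'\le\beta\Big(\frac{d'}{d}\Big)^{1/10}\ \hbox{ always},\qquad
\beta'\le\beta\Big(\frac{d'}{d}\Big)^{1/2+\delta}\ \hbox{ if }\beta\ge1 . \eqno(\ddag)$$
It follows that $(d',g')$ is admissible.

For $\beta>0$ define
$$\Psi(d,g)=\frac{\min\{\beta^{10},\beta^{2/(1+2\delta)}\}}{d}.$$
By $(\ddag)$, either $\beta'\le0$ or $\Psi(d',g')\le\Psi(d,g)$. Choose $d_1\ge18$ such that Lemma \ref{step}, the estimates above and the inequality $d'\ge d/2$ hold for all $d\ge d_1$.

We claim that $\mathbf A(d,g)$ holds for every admissible pair with $d\ge9$ such that either $\beta\le0$ or $\Psi(d,g)<(3d_1)^{-11}$. We use induction on $d$. For $\beta\le0$ see Remark \ref{Arem}. If $\beta>0$, then $\beta\ge1/(3d)$, so $\Psi(d,g)\ge(3d)^{-11}$ and $d>d_1$. The reduction of the first kind then satisfies the hypothesis of the claim, and Lemma \ref{step} applies.

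Finally, an admissible pair with $\beta>0$ has $\Psi(d,g)\le d^{-2\delta/(1+2\delta)}$, which is smaller than $(3d_1)^{-11}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(d,g)$ is admissible, and by Theorem \ref{BN} we may assume $\beta>0$. Let $(d',g')$ be its reduction of the second kind. Since $0<g'<g\le Kd^{3/2}$ and $d'=d-O(\sqrt d)$, this pair is admissible for large $d$. By Proposition \ref{Aprop} there is a curve $C'$ as in $\mathbf A(d',g')$. By Lemma \ref{est}(v) we get a curve $C$ of degree $d$ and genus $g$, of maximal rank, with $H^1(N_C)=0$.

We keep the abbreviations $M,S,M',S'$, and we observe that \eqref{low} still holds. Since $\chi(k-1)<0$, we have $h^0(\II_C(t))=0$ and $M(t)=h^1(\II_C(t))$ for $0\le t\le k-1$. So it is enough to prove that $M(t)S(t)=0$ for $1\le t\le e$ and that $S(e+1)=0$.

Suppose that $M(t)>0$ and $S(t)>0$ for some $t$ with $1\le t\le e$. Now $\nu=0$, so $x(t)=0$, and (I) fails by \eqref{low}. Hence (II) holds. Since $n\le0$, Lemma \ref{est}(ii) gives
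$$M'(t)>s-p^2\ge\Big(\frac43-o(1)\Big)k>\frac{21}{16}k' .$$
By Remark \ref{Arem} we get $S'(t)=0$. Then $\chi'(t)<0$, and so $t\ge e-1$ by Lemma \ref{est}(iii). Also $0<S(t)\le y(t)$, and so $t\le e-1$. Thus $t=e-1$, and
$$k\le\chi(e-1)<S(e-1)\le y(e-1)=q-e<k,$$
a contradiction.

If $S(e)=0$, we are done. Otherwise $M(e)=0$ and $\chi(e)>0$. Then $M'(e-1)\le0$ by Lemma \ref{est}(iii) and Remark \ref{Arem}. Since
$$M(e+1)\ge-\chi(e+1)>k>x(e+1),$$
(I) fails for $t=e+1$. So $S(e+1)\le S'(e+1)$ by (II), and $S'(e+1)=0$ by Lemma \ref{est}(iii) and (A1).
\end{proof}

\begin{rem}
The constant $K_0$ comes from the factor $1-4\sigma$ in \eqref{UV}. For $\sigma$ slightly larger than $1/4$ the reduction increases $g/d^{3/2}$, so the induction no longer stays in the region where it started.
\end{rem}

\section{The Range A and scrollar invariants}\label{appl}

We end with two consequences of Theorem \ref{main}.

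\begin{defn}
Let $G(d,r)$ be the maximal genus of a curve $C$ of degree $d$ with $h^0(\II_C(r-1))=0$. The pair $(d,r)$ is in the {\it Range A} if
$$\frac{r^2+4r+6}{6}\le d<\frac{r^2+4r+6}{3}.$$
Set $G_A(d,r)=1+(r-1)d-\binom{r+2}{3}$.
\end{defn}

In the Range A one has $G(d,r)\le G_A(d,r)$ by \cite[Theorem 3.3]{Ha}. E. Ballico and Ph. Ellia prove in \cite[Theorem 1]{BE21} that equality holds for $r\ge13.8\cdot10^5$. In an initial part of this range we can prescribe the whole cohomology of the curves.

\begin{cor}\label{rangeA}
Fix $c$ with $1/6<c<7/32$. Let $r$ be large, let $\frac{r^2+4r+6}{6}\le d\le cr^2$, and let $0\le g\le G_A(d,r)$. Then there is a curve of degree $d$ and genus $g$, with seminatural cohomology, which lies on no surface of degree less than $r$.
\end{cor}

\begin{proof}
The function $(a-\frac16)a^{-3/2}$ is increasing for $0<a\le1/2$, and its value at $a=7/32$ is $K_0$. Taking $a=d/r^2$, we get $G_A(d,r)\le Kd^{3/2}$ for some $K<K_0$ depending only on $c$. Let $C$ be given by Theorem \ref{main}. Since $\chi(r-1)=g-G_A(d,r)\le0$, we have $h^0(\II_C(r-1))=0$.
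\end{proof}

The information on the speciality can also be read on the coverings of $\PP^1$ obtained by projecting from a line.

\begin{cor}\label{scroll}
Let $C$ be as in Theorem \ref{main}, with $g>0$, and let $e$ be the least positive integer with $\chi(e)\le0$. If $\pi:C\to\PP^1$ is the projection from a line disjoint from $C$, then
$$\pi_*\OO_C\simeq\bigoplus_{t=0}^{e-1}\OO(-t)^{t+1}\ \oplus\ \OO(-e)^{e+1-\chi(e)}\ \oplus\ \OO(-e-1)^{\chi(e-1)} .$$
\end{cor}

\begin{proof}
The multiplicity of $\OO(-t)$ in $\pi_*\OO_C$ is
$$h^0(\OO_C(t))-2h^0(\OO_C(t-1))+h^0(\OO_C(t-2)).$$
As $C$ has seminatural cohomology, $h^0(\OO_C(t))$ equals $\binom{t+3}{3}$ for $0\le t<e$ and $td+1-g$ for $t\ge e$. The formula follows.
\end{proof}

\end{document}
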